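\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{lLLL}{Lopsided LLL}
\newtheorem*{shearer}{Shearer's Criterion}
\newtheorem*{causality}{Causality}
\newtheorem*{charges}{Charges}
\newtheorem*{atomicity}{Atomicity}
\newtheorem*{gapvc}{Gap Vertex Cover}

\newcommand{\Indep}{\mathrm{Ind}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Steps}{\mathrm{Steps}}

\begin{document}

\title{The Exact Threshold for Random Walks\\ that Find Perfect Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when a directed causality graph and a vector of charges guarantee that a focused random walk finds a flawless object. For every choice of the two, either some instance has no flawless object at all, or a single memoryless rule for choosing flaws finds one in every instance, at an exponential rate arbitrarily close to the optimal one. This is the directed counterpart of Shearer's criterion in the framework of Achlioptas and Iliopoulos. We also give the exact condition for their fixed-order walk, and the sharp bound for out-degree $d$, which turns out to be smaller than Shearer's. In contrast with the undirected case, the threshold cannot be attained in polynomial time unless $\mathrm{NP}=\mathrm{RP}$, even with constant slack and bounded out-degree.
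\end{abstract}

\section{Introduction}

Many existence questions have the following form. There is a finite set $\Omega$ of objects, or \emph{states}, and a finite set $F$ of \emph{flaws}, each present in some states and absent from the others. We write $U(\sigma)$ for the set of flaws present in $\sigma$, and $\sigma\in f$ when $f \in U(\sigma)$. One wants a \emph{flawless} state, that is, one with $U(\sigma)=\emptyset$. In satisfiability, for instance, the states are truth assignments and $U(\sigma)$ is the set of clauses that $\sigma$ violates.

The Lov\'asz Local Lemma (LLL)~\cite{EL} proves that flawless states exist when each flaw is unlikely and interferes with few others. Let $\mu$ be a probability measure on $\Omega$, and consider a digraph on $F$ with out-neighborhoods $\Gamma(f)\ni f$. The lopsided form of the lemma~\cite{ES} reads as follows.

\begin{lLLL}
Suppose that $\mu(f \mid \text{no flaw of $S$ is present})\le p_f$ whenever $S\cap\Gamma(f)=\emptyset$ and the conditioning event has positive probability. If there are positive numbers $\{\psi_f\}$ with $p_f\prod_{g\in\Gamma(f)}(1+\psi_g)\le\psi_f$ for all $f$, then a flawless state exists.
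\end{lLLL}

For \emph{undirected} graphs the best possible condition was found by Shearer~\cite{Shearer}; see also~\cite{SS}.

\begin{shearer}
A positive vector $p$ satisfies Shearer's criterion for a graph on $F$ if, for every independent set $U$,
\[
q_U(p):=\sum_{\text{\rm independent } I\supseteq U}(-1)^{|I\setminus U|}\prod_{f\in I}p_f>0 \enspace .
\]
\end{shearer}

When every flaw has at most $d\ge2$ neighbors other than itself, the resulting sharp bound on $p_f$ is $(d-1)^{d-1}/d^d$. Scott and Sokal~\cite{SS} noted that no analogue of this theory was known for digraphs, and the question was taken up again in~\cite[Section 6.3]{McInnis}.

\subsection{Constructive Versions}

Moser~\cite{Moser} and Moser and Tardos~\cite{MT} made the LLL constructive for product measures, and Kolipaka and Szegedy~\cite{KS} showed that their algorithm works throughout Shearer's region. Achlioptas and Iliopoulos~\cite{AI} removed all structure from $\Omega$. In their framework a walk repeatedly addresses a flaw by taking a random action, and a \emph{directed} causality graph records which flaws each flaw may introduce. Their main theorem says that the walk converges quickly under an LLL-type condition on this digraph.

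That theorem has been strengthened in several directions. Achlioptas, Iliopoulos and Kolmogorov~\cite{AIK} allowed arbitrary measures and transition probabilities, summarized by one \emph{charge} per flaw. For undirected causality graphs, Harvey and Vondr\'ak~\cite{HV} and Kolmogorov~\cite{Kol} reached Shearer's criterion. Achlioptas, Iliopoulos and Sinclair~\cite{AIS} introduced finer, point-to-set charges, and Kolmogorov~\cite{KolExt} combined these with the cluster expansion condition of~\cite{BFPS}. The condition of~\cite{AIS} is also the basis of the recent dynamic LLL~\cite{Dyn}.

For digraphs, all of these conditions are only sufficient. We give one that is necessary and sufficient, and we show that attaining it is cheap in steps of the walk but NP-hard in computation.

\section{The Framework}

We use the setting of~\cite{AI} in the generality of~\cite{AIK}. An \emph{instance} consists of $\Omega$, the sets $U(\sigma)\subseteq F$, a strictly positive probability measure $\mu$ on $\Omega$, and a probability distribution $\rho_f(\sigma,\cdot)$ on $\Omega$ for each $\sigma$ and each $f\in U(\sigma)$. To \emph{address} $f$ at $\sigma$ is to move to a state drawn from $\rho_f(\sigma,\cdot)$. An instance is \emph{unsolvable} if it has no flawless state.

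Let $C$ be a digraph on $F$, with loops allowed but not required, and let $\Gamma(f)$ be the set of out-neighbors of $f$. Let $\gamma=(\gamma_f)$ be a positive vector. We write $U+f$ and $U-f$ for adding and deleting one flaw. An instance has \emph{type} $(C,\gamma)$ if it has the following two properties.

\begin{causality}
Whenever $\rho_f(\sigma,\tau)>0$,
\begin{equation}\label{eq:cause}
U(\tau)\setminus\Gamma(f)\subseteq U(\sigma)-f \enspace .
\end{equation}
\end{causality}

\begin{charges}
For every flaw $f$ and state $\tau$,
\begin{equation}\label{eq:charge}
\sum_{\sigma\in f}\mu(\sigma)\rho_f(\sigma,\tau)\le\gamma_f\,\mu(\tau) \enspace .
\end{equation}
\end{charges}

The original setting of~\cite{AI} is the following special case, with $\gamma_f=1/A_f$.

\begin{atomicity}
An instance is \emph{atomic}, with amenabilities $A_f\in\mathbb N$, if $\mu$ is uniform, each $\rho_f(\sigma,\cdot)$ is uniform on a set $A(f,\sigma)\ne\{\sigma\}$ of at least $A_f$ states, and for each $f$ the sets $A(f,\sigma)$, $\sigma\in f$, are pairwise disjoint.
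\end{atomicity}

A \emph{walk} starts at an arbitrary state $\sigma_1$ and addresses one present flaw per step until it reaches a flawless state. We denote the number of steps by $\Steps$. The flaw is selected by a \emph{rule}. A rule is \emph{memoryless} if its (possibly random) choice at $\sigma$ depends only on $U(\sigma)$. Given an ordering $\pi$ of $F$, let $I_\pi(U)$ be the greatest element of $U$. The \emph{$\pi$-walk} addresses $I_\pi(U(\sigma))$ at $\sigma$.

In this language the main theorem of~\cite{AI}, as extended in~\cite{AIK}, says that the $\pi$-walk converges quickly if there are $\theta<1$ and positive numbers $\{\psi_f\}$ such that
\begin{equation}\label{eq:AI}
\gamma_f\prod_{g\in\Gamma(f)}(1+\psi_g)\le\theta\,\psi_f\qquad\text{for every } f\in F \enspace .
\end{equation}
Our running time bounds have the form $\Pr[\Steps>t]\le K\theta^t$ for all integers $t\ge0$. In the format of~\cite{AI}, this means that $\lceil(T_0+s)/\delta\rceil$ steps suffice with probability at least $1-2^{-s}$, where $T_0=\log_2K$ and $\delta=1-\theta$.

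\section{Statement of Results}

We begin with the $\pi$-walk itself, and replace~\eqref{eq:AI} by the weakest condition possible.

\begin{definition}
A set of flaws is \emph{$\pi$-independent} if it contains no two flaws $f>g$ with $g\in\Gamma(f)$. Let $\Indep_\pi$ be the family of such sets. For nonempty $U\in\Indep_\pi$ with $f=I_\pi(U)$, let
\[
\Next(U)=\{W\in\Indep_\pi:\ W\setminus\Gamma(f)=U-f\} \enspace .
\]
\end{definition}

\begin{theorem}\label{thm:pi}
Fix $C$, $\gamma$ and $\pi$.
\begin{enumerate}
\item[(a)] Suppose that there are $\theta<1$ and positive numbers $\{z_U\}_{U\in\Indep_\pi}$, with $z_\emptyset=1$, such that for every nonempty $U\in\Indep_\pi$,
\begin{equation}\label{eq:pi}
\gamma_{I_\pi(U)}\sum_{W\in\Next(U)}z_W\le\theta\, z_U \enspace .
\end{equation}
Then on every instance of type $(C,\gamma)$ the $\pi$-walk satisfies
\[
\Pr[\Steps>t]\le\frac{\theta^t}{\mu(\sigma_1)}\sum_{U\in\Indep_\pi,\ U\subseteq U(\sigma_1)}z_U \enspace .
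\]
\item[(b)] If there are no such numbers, then on some instance of type $(C,\gamma)$ the $\pi$-walk from some state never stops. If $\gamma_f=1/A_f$ for integers $A_f$, this instance can be taken atomic.
\end{enumerate}
\end{theorem}

Two choices of $z$ show that the $\pi$-walk already attains conditions for which~\cite{AI,AIK} use a recursive algorithm and~\cite{HV} resamples maximal independent sets.

\begin{corollary}\label{cor:pi}
\begin{enumerate}
\item[(a)] Condition~\eqref{eq:pi} holds with $z_U=\prod_{g\in U}\psi_g$ if, for every $f$,
\[
\gamma_f\sum_{S\in\Indep_\pi,\ S\subseteq\Gamma(f)}\ \prod_{g\in S}\psi_g\le\theta\,\psi_f \enspace .
\]
This is implied by~\eqref{eq:AI}, and also by the cluster expansion condition of~\cite[Theorem 3]{AI}.
\item[(b)] Let $C$ be symmetric, with a loop at every flaw. If $\gamma$ satisfies Shearer's criterion, then Theorem~\ref{thm:pi}(a) applies for every $\pi$. Otherwise some instance of type $(C,\gamma)$ is unsolvable.
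\end{enumerate}
\end{corollary}

So in the undirected case a fixed order is as good as any algorithm. For digraphs this is false (Section~\ref{sec:choice}). The best rule is found by assigning to each flaw a rate that can only drop when other flaws appear.

\begin{definition}
Let $\theta>0$. A \emph{$\theta$-certificate} for $(C,\gamma)$ is a family of functions $\phi_f:2^F\to[0,\infty)$, $f\in F$, each nonincreasing under inclusion, such that for every nonempty $U\subseteq F$,
\begin{equation}\label{eq:cert}
\sum_{f\in F}\gamma_f\,\phi_f(U\setminus\Gamma(f))<\theta\sum_{f\in U}\phi_f(U-f) \enspace .
\end{equation}
The \emph{$\phi$-walk} addresses $f\in U(\sigma)$ with probability proportional to $\phi_f(U(\sigma)-f)$. The \emph{growth rate} $\lambda(C,\gamma)$ is the infimum of all $\theta$ for which a $\theta$-certificate exists.
\end{definition}

Constant functions give $\lambda(C,\gamma)\le\sum_f\gamma_f$, which is the union bound.

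\begin{theorem}[Main result]\label{thm:main}
Let $\lambda=\lambda(C,\gamma)$.
\begin{enumerate}
\item[(a)] If $\lambda<\theta<1$, there is a $\theta$-certificate $\phi$ such that on every instance of type $(C,\gamma)$ the $\phi$-walk satisfies
\[
\Pr[\Steps>t]\le\frac{\theta^t}{\mu(\sigma_1)}\prod_{f\in F}\frac{\theta+\gamma_f}{\theta-\lambda} \enspace .
\]
\item[(b)] If $\lambda\ge1$, some instance of type $(C,\gamma)$ is unsolvable. If $\gamma_f=1/A_f$ for integers $A_f$, this instance can be taken atomic.
\item[(c)] If $0<\lambda<1$, there is $c>0$ with the following property. For every $t$, some instance of type $(C,\gamma)$ has a state $\sigma_1$ with $\mu(\sigma_1)\ge c\lambda^t$ from which every walk needs at least $t$ steps.
\end{enumerate}
\end{theorem}

Three aspects of Theorem~\ref{thm:main} deserve comment.\medskip

\noindent{\bf Existence equals convergence.} Any condition on $(C,\gamma)$ that guarantees the \emph{existence} of a flawless state, by whatever argument, implies $\lambda<1$. The walk then finds such a state.\smallskip

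\noindent{\bf Running time.} For atomic instances, $\theta=(1+\lambda)/2$ gives $\delta=(1-\lambda)/2$ and $T_0\le\log_2|\Omega|+|F|\log_2\frac{4}{1-\lambda}$. By part (c), no rule achieves a rate $\theta<\lambda$ on all instances of type $(C,\gamma)$.\smallskip

\noindent{\bf One rule for all instances.} The rule is memoryless and does not depend on $\Omega$, $\mu$ or $\rho$. It is read off a linear program of size $2^{O(|F|)}$.

\subsection{Bounded Degree}

For digraphs of bounded out-degree the threshold has a closed form. The \emph{persistent $\pi$-walk} selects the greatest flaw present, addresses it until it is absent, and only then selects again.

\begin{theorem}\label{thm:deg}
Let $d\ge2$ and
\[
p_d=\frac{(d-1)^{d-1}}{d^d+(d-1)^{d-1}} \enspace .
\]
\begin{enumerate}
\item[(a)] Suppose that $|\Gamma(f)-f|\le d$ and $\gamma_f\le\theta p_d$ for all $f$, where $\theta\le1$. Then the persistent $\pi$-walk stops with probability $1$, and $\Pr[\Steps>t]\le\theta^t\big(\frac{d}{d-1}\big)^{|U(\sigma_1)|}/\mu(\sigma_1)$.
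\item[(b)] For every $p\in(p_d,1)$ there is an unsolvable instance with $|\Gamma(f)-f|\le d$ and $\gamma_f=p$ for all $f$. If $1/p$ is an integer, it can be taken atomic.
\end{enumerate}
\end{theorem}

Condition~\eqref{eq:AI} gives $d^d/(d+1)^{d+1}$ here, and $p_d$ lies strictly between this and Shearer's value. For $d=2$ the three numbers are $4/27<1/5<1/4$. In particular, Shearer's bound is false for digraphs in this framework.

\subsection{Point-to-Set Charges}

The equivalence of existence and convergence persists when more is known than $(C,\gamma)$. A \emph{bound} is a tuple $(f,\mathcal S,W,c)$, where $\mathcal S$ is a family of sets of flaws that contain $f$, $W\subseteq F$, and $c\ge0$. An instance \emph{obeys} the bound if
\[
\sum_{\sigma:\ U(\sigma)\in\mathcal S}\mu(\sigma)\rho_f(\sigma,\tau)\le c\,\mu(\tau)\qquad\text{whenever } U(\tau)=W \enspace .
\]
A finite list of bounds is \emph{complete} if for all $f$, $W$ and $U\ni f$ it contains a bound $(f,\mathcal S,W,c)$ with $U\in\mathcal S$. The point-to-set charges of~\cite{AIS} form a complete list. A causality digraph, or the requirement that a flaw be primary in the sense of~\cite{AIS}, is expressed by further bounds with $c=0$.

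\begin{theorem}\label{thm:list}
For every complete list, either some unsolvable instance obeys it, or there are a memoryless rule and constants $K$ and $\theta<1$ such that $\Pr[\Steps>t]\le K\theta^t/\mu(\sigma_1)$ on every instance that obeys it.
\end{theorem}

\subsection{A Computational Barrier}

In the undirected case the optimal rule costs nothing to find, since any ordering will do. One would like an efficient rule, or any efficient algorithm, that reaches the directed threshold. Our last result rules this out.

An atomic instance is \emph{explicit} if its states are binary strings and we are given $C$, the numbers $A_f$, a starting state, and Boolean circuits that test membership in $\Omega$, compute $U(\sigma)$, and compute the $j$-th element of $A(f,\sigma)$.

\begin{theorem}\label{thm:hard}
There are constants $\varepsilon>0$ and $d$ such that, among explicit atomic instances in which $C$ has out-degree at most $d$, it is NP-hard to distinguish those with $\lambda(C,\gamma)\le1-\varepsilon$ from those that are unsolvable. Hence, unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm finds a flawless state whenever $\lambda(C,\gamma)\le1-\varepsilon$.
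\end{theorem}

By Theorem~\ref{thm:main}, the solvable instances here are solved in $O(\log|\Omega|+|F|)$ steps. All of the difficulty lies in deciding which flaw to address.

\section{Comparison to Earlier Work}

\subsection{Conditions}

The conditions of~\cite{AI,AIK} and the Shearer-type conditions of~\cite{HV,Kol} are statements about $(C,\gamma)$, so each of them implies $\lambda<1$. In the same way, the condition of~\cite{AIS} and its combination with the cluster expansion in~\cite{KolExt} imply the second alternative of Theorem~\ref{thm:list}. These conditions keep the advantage of being easier to verify and of coming with simple rules. The results beyond Shearer's bound in~\cite{Harris,HLS} use the structure of the underlying variables, which our setting does not have.

The existential lemma is covered as well. If $S\cap\Gamma(f)=\emptyset$, then addressing $f$ keeps the flaws of $S$ absent, so~\eqref{eq:charge} gives $\mu(f\mid\text{no flaw of $S$ is present})\le\gamma_f$. Thus, when all loops are present, every valid strengthening of the Lopsided LLL in terms of $C$ and $p=\gamma$ implies $\lambda<1$. Moreover, the instance of Theorem~\ref{thm:deg}(b) shows that the Lopsided LLL, as stated above, fails for digraphs beyond $p_d$. We make no claim of optimality for digraphs that describe exact independence, which is a stronger hypothesis.

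Several of our tools are borrowed. Lemma~\ref{lem:word} is the basic estimate of~\cite{HV,AIK}, and the spectral view of convergence is from~\cite{AIS}. The unsolvable instance in Corollary~\ref{cor:pi}(b) is Shearer's extremal measure, and in that undirected case the words of Section~\ref{sec:paths} are the lexicographic normal forms of~\cite{AK}. Harvey and Vondr\'ak~\cite{HV} characterized when actions exist for a given measure; we optimize over the measure too, and turn the dual solution into a rule. Giving priority to the flaw just addressed appears in~\cite{KLP}, and for a recursive walk the constant in Theorem~\ref{thm:deg}(a) can also be extracted from the remark on per-flaw orderings in~\cite{AI}. What is new in Theorem~\ref{thm:deg} is that this constant is sharp.

\subsection{Flaw Selection}\label{sec:choice}

Take the directed triangle $1\to2\to3\to1$, with loops and with all charges equal to $p$, and put $a=p/(1-p)$. Condition~\eqref{eq:AI} requires $p<1/4$. Shearer's criterion for the underlying graph requires $p<1/3$. Solving~\eqref{eq:pi} gives $a^3+a^2<1$ for the order $1>2>3$ and $a^3+2a^2<1$ for the reverse order, so the best fixed order works for $p<0.430\ldots$. The true threshold is $1/2$. Below it, the proof of Theorem~\ref{thm:deg}(a) applies with $z_U=(a/(1-a))^{|U|}$. At $p=1/2$ there is an unsolvable instance with three states, each having one flaw, in which every step stays or advances with equal probability.

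Arbitrary flaw selection is safe for commutative actions~\cite{Kol,HIK}, but not in general. Take $m\ge2$ flaws, and $m$ states that each contain all of them. Let addressing flaw $i$ at state $i$ lead to a uniformly random one of these states, and give every other pair of a flaw and a state its own $m$ flawless successors. This instance is atomic, $C$ consists of loops only, and~\eqref{eq:AI} holds. Yet the rule ``at state $i$, address flaw $i$'' never stops.

\section{Mapping Trajectories to Paths}\label{sec:paths}

In this section we prove Theorem~\ref{thm:pi} and Corollary~\ref{cor:pi}. Let $B$ be the matrix indexed by $\Indep_\pi$ in which $B[U,W]=\gamma_{I_\pi(U)}$ if $U\neq\emptyset$ and $W\in\Next(U)$, and all other entries are zero. Condition~\eqref{eq:pi} says that $Bz\le\theta z$.

\subsection{Convergence}

\begin{lemma}\label{lem:word}
For any rule, the probability that the first $t$ flaws addressed are $w_1,\ldots,w_t$ is at most $\gamma_{w_1}\cdots\gamma_{w_t}/\mu(\sigma_1)$.
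\end{lemma}

\begin{proof}
Let $M_f$ be the matrix with entries $\rho_f(\sigma,\tau)$ for $\sigma\in f$, and zero rows elsewhere. The probability is at most the sum of the entries of $e_{\sigma_1}M_{w_1}\cdots M_{w_t}$, where $e_{\sigma_1}$ is the indicator vector of $\sigma_1$. Now $e_{\sigma_1}\le\mu/\mu(\sigma_1)$, and $\mu M_f\le\gamma_f\mu$ by~\eqref{eq:charge}.
\end{proof}

\begin{lemma}\label{lem:path}
Let $\sigma_1,\ldots,\sigma_t$ be flawed states and $w_i=I_\pi(U(\sigma_i))$. Suppose that $U(\sigma_{i+1})\setminus\Gamma(w_i)\subseteq U(\sigma_i)-w_i$ for all $i<t$. Then there are $S_1,\ldots,S_{t+1}\in\Indep_\pi$ with $S_1\subseteq U(\sigma_1)$ and $S_{t+1}=\emptyset$, such that $w_i=I_\pi(S_i)$ and $S_{i+1}\in\Next(S_i)$ for all $i\le t$.
\end{lemma}

\begin{proof}
Put $S_{t+1}=\emptyset$ and $S_i=(S_{i+1}\setminus\Gamma(w_i))+w_i$. We show by backward induction that $S_i\subseteq U(\sigma_i)$ and $S_i\in\Indep_\pi$. The set $S_{i+1}\setminus\Gamma(w_i)$ is $\pi$-independent and lies in $U(\sigma_i)-w_i$. So its elements are smaller than $w_i$, and none of them is an out-neighbor of $w_i$. This gives the inductive step, as well as $w_i=I_\pi(S_i)$ and $S_{i+1}\in\Next(S_i)$.
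\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}(a)]
By Lemma~\ref{lem:path}, each word $w_1\cdots w_t$ that the $\pi$-walk can produce is spelled by a path of length $t$ in $B$, from a subset of $U(\sigma_1)$ to $\emptyset$. The path determines the word, and its weight is $\gamma_{w_1}\cdots\gamma_{w_t}$. Since $z_\emptyset=1$, we have $B^t[U,\emptyset]\le(B^tz)_U\le\theta^tz_U$. Now sum over $U$ and apply Lemma~\ref{lem:word}.
\end{proof}

\subsection{Necessity}

The next lemma turns all of our counterexamples into atomic ones.

\begin{lemma}\label{lem:atomic}
Let $\gamma_f=1/A_f$ for integers $A_f$, and take an instance of type $(C,\gamma)$ with rational $\mu$ and $\rho$. There is an atomic instance of the same type whose states are copies of the original states, with the same flaws, and in which every possible transition is a copy of a possible original transition.
\end{lemma}

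\begin{proof}
Choose $N$ so that all $N\mu(\sigma)$ and $N\mu(\sigma)\rho_f(\sigma,\tau)$ are integers, and make $N\mu(\sigma)$ copies of each $\sigma$. Fix $f$. By~\eqref{eq:charge}, for each $\tau$ we can reserve disjoint sets of $A_fN\mu(\sigma)\rho_f(\sigma,\tau)$ copies of $\tau$, one set for each $\sigma\in f$. In total $A_fN\mu(\sigma)$ states are reserved for $\sigma$. Split them into sets of size $A_f$, one for each copy of $\sigma$, and let these be the action sets. Finally, to exclude $A(f,\sigma)=\{\sigma\}$, take two copies of the resulting instance and let every action cross to the other copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}(b)]
If the spectral radius of $B$ were less than some $\theta<1$, then $z=\sum_{j\ge0}(B/\theta)^j\mathbf 1$ would satisfy~\eqref{eq:pi} and $z_\emptyset=1$. So it is at least $1$. By the Perron--Frobenius theorem there is a nonzero $z\ge0$ with $Bz\ge z$. If $\gamma$ is rational, these linear inequalities have a nonzero rational solution. Note that $z_\emptyset=0$, because the row of $\emptyset$ in $B$ is zero.

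Take one state for each $U$ with $z_U>0$, with flaw set $U$ and weight $z_U$. Addressing $f=I_\pi(U)$ leads to $W\in\Next(U)$ with probability proportional to $z_W$. This respects~\eqref{eq:cause}. A state $W$ can be entered in this way under $f$ only from $U=(W\setminus\Gamma(f))+f$, and the inflow is $z_Uz_W/\sum_{W'\in\Next(U)}z_{W'}\le\gamma_fz_W$. Addressing any other flaw of $U$ leads to one extra flawless state, whose weight we take large enough for~\eqref{eq:charge}. Normalize the weights to get $\mu$. The $\pi$-walk from a flawed state never reaches the extra state. Lemma~\ref{lem:atomic} gives the atomic version.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:pi}}

For (a), each $W\in\Next(U)$ is the disjoint union of $U-f$ and a $\pi$-independent subset of $\Gamma(f)$, where $f=I_\pi(U)$. This gives~\eqref{eq:pi}. The cluster expansion condition of~\cite{AI} has the same form, but sums over all subsets of $\Gamma(f)$ that contain no pair of opposite arcs, and these include the $\pi$-independent subsets.

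For (b), $\Indep_\pi$ is the family of independent sets. We claim that for independent $U$ and every $f\in U$,
\begin{equation}\label{eq:q}
p_f\sum_{\text{independent }W:\ W\setminus\Gamma(f)=U-f}q_W(p)=q_U(p) \enspace .
\end{equation}
Expand each $q_W$. An independent set $I\supseteq U-f$ appears once for each subset of $I\cap\Gamma(f)$, with alternating signs. So only the sets $I$ disjoint from $\Gamma(f)$ survive, and $I\mapsto I+f$ maps these bijectively to the independent supersets of $U$. This proves~\eqref{eq:q}.

If $\gamma$ satisfies Shearer's criterion, then by continuity so does $\gamma/\theta$ for some $\theta<1$. By~\eqref{eq:q}, the numbers $z_U=q_U(\gamma/\theta)/q_\emptyset(\gamma/\theta)$ satisfy~\eqref{eq:pi}.

Otherwise, since all $q_U(s\gamma)$ are positive for small $s>0$, there is a least $s\in(0,1]$ at which one of them vanishes. Put $p=s\gamma$. All $q_U(p)$ are nonnegative, and they sum to $1$. By~\eqref{eq:q} we have $q_U\ge p_fq_{U-f}$, so $q_\emptyset=0$. Take as states the sets $U$ with $q_U>0$, with $\mu(U)=q_U$. Let addressing $f\in U$ lead to each $W$ in the sum~\eqref{eq:q} with probability $p_fq_W/q_U$. The inflow to $W$ under $f$ is at most $p_fq_W$, so this is an unsolvable instance of type $(C,\gamma)$.\qed

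\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:list}}

The proof has three parts. A certificate yields convergence. Linear programming duality yields either a certificate or an unsolvable instance. A lower bound on the measure of the flawless states then controls the size of the certificate. Throughout, $\lambda=\lambda(C,\gamma)$ and $\Phi(U)=\sum_{f\in U}\phi_f(U-f)$.

\subsection{From Certificates to Convergence}

\begin{lemma}\label{lem:conv}
If $\phi$ is a $\theta$-certificate for $(C,\gamma)$, then on every instance of type $(C,\gamma)$ the $\phi$-walk from a flawed state $\sigma_1$ satisfies
\[
\Pr[\Steps>t]\le\theta^t\,\frac{\sum_f\gamma_f\phi_f(\emptyset)}{\mu(\sigma_1)\,\Phi(U(\sigma_1))} \enspace .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:cert}, $\Phi(U)>0$ for $U\ne\emptyset$, so the walk is well defined. For flawed $\sigma$, let $\nu_t(\sigma)$ be the probability that the walk is at $\sigma$ after $t$ steps. With $K=1/(\mu(\sigma_1)\Phi(U(\sigma_1)))$, we claim that
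\begin{equation}\label{eq:dom}
\nu_t(\sigma)\le K\theta^t\mu(\sigma)\Phi(U(\sigma)) \enspace .
\end{equation}
This is clear for $t=0$. If it holds for $t$, then for flawed $\tau$,
\begin{align*}
\nu_{t+1}(\tau)&\le K\theta^t\sum_f\sum_{\sigma\in f}\mu(\sigma)\,\phi_f(U(\sigma)-f)\,\rho_f(\sigma,\tau)\\
&\le K\theta^t\sum_f\phi_f(U(\tau)\setminus\Gamma(f))\sum_{\sigma\in f}\mu(\sigma)\rho_f(\sigma,\tau)
\ \le\ K\theta^{t+1}\mu(\tau)\Phi(U(\tau)) \enspace .
\end{align*}
The second inequality uses~\eqref{eq:cause} and the monotonicity of $\phi_f$. The third uses~\eqref{eq:charge} and~\eqref{eq:cert}.

Summing~\eqref{eq:charge} over $\tau$ gives $\mu(f)\le\gamma_f$. Hence $\sum_\sigma\mu(\sigma)\Phi(U(\sigma))\le\sum_f\gamma_f\phi_f(\emptyset)$, and the lemma follows by summing~\eqref{eq:dom}.
\end{proof}

\subsection{Duality}

Fix $\theta>0$. Consider the following linear program. It has a variable $n_U\ge0$ for each $U\subseteq F$, and a variable $x_f(U,W)\ge0$ for each \emph{allowed} triple, meaning $f\in U$ and $W\setminus\Gamma(f)\subseteq U-f$. It maximizes $\sum_{U\ne\emptyset}n_U$ subject to $n_\emptyset\le1$ and
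\begin{equation}\label{eq:lp}
\sum_Wx_f(U,W)=n_U\quad(U\subseteq F,\ f\in U),\qquad\quad
\sum_Ux_f(U,W)\le\frac{\gamma_f}{\theta}\,n_W\quad(W\subseteq F,\ f\in F) \enspace .
\end{equation}
Every solution of~\eqref{eq:lp} with $n\ne0$ defines an instance of type $(C,\gamma/\theta)$. Its states are the sets $U$ with $n_U>0$, its measure is proportional to $n$, and $\rho_f(U,W)=x_f(U,W)/n_U$. The second constraint ensures that transitions lead only to sets with $n_W>0$.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item[(a)] An unsolvable instance of type $(C,\gamma/\theta)$ exists if and only if $\theta\le\lambda$. If one exists and $\gamma/\theta$ is rational, it can be chosen with rational $\mu$ and $\rho$.
\item[(b)] If $\theta>\lambda$, the program has a finite optimum $Z$, and there is a $\theta$-certificate for $(C,\gamma)$ with $\Phi(U)\ge1$ for all $U\ne\emptyset$ and $\sum_f\gamma_f\phi_f(\emptyset)\le\theta Z$.
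\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta>\lambda$, there is a $\theta'$-certificate for $(C,\gamma)$ with $\theta'<\theta$. It is a $(\theta'/\theta)$-certificate for $(C,\gamma/\theta)$, so by Lemma~\ref{lem:conv} no instance of that type is unsolvable.

The program is feasible, since zero is a solution. Suppose that it is unbounded. Then~\eqref{eq:lp} has a solution with $n_\emptyset=0$ and $n\ne0$, which can be taken rational if $\gamma/\theta$ is. This is an unsolvable instance, and so $\theta\le\lambda$.

Suppose instead that the optimum $Z$ is finite. By duality there are real numbers $a_f(U)$ and $b_f(W)\ge0$ such that $a_f(U)\le b_f(W)$ for every allowed triple, and
\[
\sum_{f\in U}a_f(U)\ge1+\sum_f\frac{\gamma_f}{\theta}\,b_f(U)\quad(U\ne\emptyset),\qquad\quad\sum_f\frac{\gamma_f}{\theta}\,b_f(\emptyset)\le Z \enspace .
\]
Define $\phi_f(S)=\min\{b_f(W):W\setminus\Gamma(f)\subseteq S\}$. This function is nonnegative and nonincreasing. It satisfies $\phi_f(W\setminus\Gamma(f))\le b_f(W)$ for all $W$, and $\phi_f(U-f)\ge a_f(U)$ for $U\ni f$. Hence $\phi$ is a $\theta$-certificate with the properties in (b). The finitely many inequalities~\eqref{eq:cert} are strict, so they also hold for a slightly smaller $\theta$, and therefore $\theta>\lambda$.

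Thus the program is unbounded exactly when $\theta\le\lambda$, and both parts follow.
\end{proof}

\subsection{The Measure of the Flawless States}

A priori $Z$ could be doubly exponential in $|F|$. The next lemma shows that it is not.

\begin{lemma}\label{lem:mass}
If $\theta>\lambda$, then in every instance of type $(C,\gamma/\theta)$ the flawless states have measure at least $\prod_f(\theta-\lambda)/(\theta+\gamma_f)$.
\end{lemma}

\begin{proof}
Let $\Omega_S$ be the set of states having no flaw of $S$. It suffices to find, in every nonempty $S\subseteq F$, a flaw $h$ with
\begin{equation}\label{eq:peel}
\mu(\Omega_{S-h})\le\frac{\theta+\gamma_h}{\theta-\lambda}\,\mu(\Omega_S) \enspace ,
\end{equation}
since we can then pass from $S=F$ to $S=\emptyset$ one flaw at a time. For $h\in S$ let $E_h=\{\sigma:U(\sigma)\cap S=\{h\}\}$, so that $\Omega_{S-h}=\Omega_S\cup E_h$. If some $E_h$ is empty, then~\eqref{eq:peel} is trivial. If some $h\in S$ has no out-neighbor in $S$, then addressing $h$ sends $E_h$ into $\Omega_S$. In that case $\mu(E_h)\le(\gamma_h/\theta)\mu(\Omega_S)$, and~\eqref{eq:peel} follows.

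Otherwise, choose $g(f)\in\Gamma(f)\cap S$ for each $f\in S$, and let $\eta=\max_{h\in S}\mu(\Omega_S)/\mu(E_h)$. We build a new instance. Erase the flaws outside $S$ from every state, and delete the states of $\Omega_S$. Whenever addressing $f$ would have led into $\Omega_S$, move instead to a state drawn from $\mu$ conditioned on $E_{g(f)}$. This respects~\eqref{eq:cause}, because the only flaw of the new state is $g(f)\in\Gamma(f)$. The total flow redirected under $f$ is at most $(\gamma_f/\theta)\mu(\Omega_S)$, so each $\tau\in E_{g(f)}$ receives at most $\eta(\gamma_f/\theta)\mu(\tau)$ of it.

After normalizing $\mu$, the new instance has type $(C,(1+\eta)\gamma/\theta)$ and is unsolvable. Lemma~\ref{lem:dual}(a) gives $\theta\le(1+\eta)\lambda$. For the flaw $h$ attaining $\eta$, this means $(\theta-\lambda)\mu(E_h)\le\lambda\mu(\Omega_S)$, which again gives~\eqref{eq:peel}.
\end{proof}

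\subsection{Proof of Theorem~\ref{thm:main}}

For (a), apply Lemma~\ref{lem:mass} to the instance defined by an optimal solution of the program. Since $n_\emptyset\le1$, this gives $Z\le\prod_f(\theta+\gamma_f)/(\theta-\lambda)$. Now combine Lemma~\ref{lem:dual}(b) with Lemma~\ref{lem:conv}.

Part (b) is Lemma~\ref{lem:dual}(a) with $\theta=1$, together with Lemma~\ref{lem:atomic}.

For (c), Lemma~\ref{lem:dual}(a) provides an unsolvable instance of type $(C,\gamma/\lambda)$. Take $t+1$ layers of it, with states $(\sigma,j)$ of weight $\lambda^{-j}\mu(\sigma)$ for $0\le j\le t$. Let every action also increase $j$ by one, and erase all flaws from layer $t$. The inflow to $(\tau,j+1)$ under $f$ is at most $\lambda^{-j}(\gamma_f/\lambda)\mu(\tau)$, so the new instance has type $(C,\gamma)$. Its total weight is at most $\lambda^{-t}/(1-\lambda)$. Hence $(\sigma,0)$ has normalized measure at least $(1-\lambda)\mu(\sigma)\lambda^t$, and every walk from it takes $t$ steps.\qed

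\subsection{Proof of Theorem~\ref{thm:list}}

Write the bounds as $(f_k,\mathcal S_k,W_k,c_k)$. Take variables $n_U\ge0$ and $x_f(U,W)\ge0$ for all nonempty $U,W$ and all $f\in U$. Impose $\sum_Wx_f(U,W)=n_U$, and $\sum_{U\in\mathcal S_k}x_{f_k}(U,W_k)\le c_kn_{W_k}$ for each $k$ with $W_k\neq\emptyset$. By completeness, $x_f(U,W)>0$ forces $n_W>0$. So, as before, a solution with $n\ne0$ is an unsolvable instance that obeys the list.

If there is no such solution, the maximum of $\sum_Un_U$ is $0$. Duality gives numbers $a_f(U)$ and $b_k\ge0$ such that, for all nonempty $U,W$ and $f\in U$,
\[
a_f(U)\le\sum_{k:\ f_k=f,\ W_k=W,\ U\in\mathcal S_k}b_k,\qquad\quad\Phi(U):=\sum_{f\in U}a_f(U)\ge1+\sum_{k:\ W_k=U}c_kb_k \enspace .
\]
Replacing each $a_f(U)$ by its positive part preserves both inequalities. Let the rule address $f$ with probability $a_f(U)/\Phi(U)$. Put $K=\max_U\Phi(U)$ and $\theta=1-1/(2K)$. In any instance that obeys the list, and for any flawed $\tau$,
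\[
\sum_f\sum_{\sigma\in f}\mu(\sigma)a_f(U(\sigma))\rho_f(\sigma,\tau)\le\mu(\tau)\sum_{k:\ W_k=U(\tau)}c_kb_k\le\theta\,\mu(\tau)\Phi(U(\tau)) \enspace .
\]
The induction of Lemma~\ref{lem:conv} now gives $\nu_t(\sigma)\le\theta^t\mu(\sigma)\Phi(U(\sigma))/\mu(\sigma_1)$. Summing over $\sigma$ completes the proof.\qed

\section{Bounded Degree: Proof of Theorem~\ref{thm:deg}}

Let $a_d=p_d/(1-p_d)=(d-1)^{d-1}/d^d$. This is the maximum of $y/(1+y)^d$ over $y>0$, attained at $y=1/(d-1)$.

\subsection{Convergence}

Let $C'$ be $C$ without its loops, and let $B'$ be the matrix of Section~\ref{sec:paths} for $C'$ with all charges equal to $a_d$. Put $z_U=(d-1)^{-|U|}$. For nonempty $U$ with greatest flaw $f$,
\[
(B'z)_U\le a_d\,z_{U-f}\Big(1+\frac1{d-1}\Big)^d=z_U \enspace .
\]
Thus $z\ge B'z+e_\emptyset$, and iterating gives $\sum_{j\ge0}(B')^j[U,\emptyset]\le z_U$.

The word of flaws addressed in the first $t$ steps of the persistent walk splits into runs, one for each selection. A completed run of $f$ removes $f$ and introduces only flaws of $\Gamma(f)$. So Lemma~\ref{lem:path} applies, with $C'$, to the states at which the runs begin. Each word is therefore determined by a path in $B'$ from a subset of $U(\sigma_1)$ to $\emptyset$, together with the lengths of the runs. We have $\gamma_f/\theta\le p_d$ and $\sum_{j\ge1}p_d^{\,j}=a_d$, so Lemma~\ref{lem:word} gives
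\[
\sum_{t\ge0}\theta^{-t}\Pr[\Steps\ge t]\le\frac1{\mu(\sigma_1)}\sum_{U\subseteq U(\sigma_1)}(d-1)^{-|U|}=\frac1{\mu(\sigma_1)}\Big(\frac d{d-1}\Big)^{|U(\sigma_1)|} \enspace .
\]
This proves (a), including termination when $\theta=1$.

\subsection{An Unsolvable Instance}

Let $a=p/(1-p)>a_d$. We first build an unsolvable instance with no loops and with all charges equal to $a$.

The flaws are the vertices of a complete $d$-ary tree of height $h\geq1$. Each internal vertex points to its children, and each leaf points to the root. Give a set $I$ of vertices the weight $a^{|I|}$. Let $y_j$ be the total weight of the connected sets containing the root in a tree of height $j$. Then $y_0=a$ and $y_{j+1}=a(1+y_j)^d\ge(a/a_d)y_j$, so $y_j\to\infty$. As $d\ge2$, also $y_{j+1}/y_j\to\infty$. With $b=1+1/a$, we can therefore fix $h$ such that $a^{h+1}y_{h-1}\ge b^{h+1}$.

There are two kinds of states, and none of them is flawless.
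\begin{itemize}
\item Each nonempty set $I$ of vertices is a state of weight $a^{|I|}$. Its flaws are the elements of $I$ that have no parent in $I$.
\item For each vertex $f$, at depth $j$, there is a state $s_f$ of weight $b^j$ whose only flaw is $f$.
\end{itemize}
Addressing $f$ at a set $I\ne\{f\}$ leads to $I-f$. Addressing an internal vertex $f$ at $\{f\}$ or at $s_f$ leads to $s_g$, where $g$ is the first child of $f$. Addressing a leaf $f$ at $\{f\}$ or at $s_f$ leads to a member of $\mathcal R_f$, chosen in proportion to its weight, where $\mathcal R_f$ is the family of connected sets containing both $f$ and the root. The only flaw of such a set is the root. So all transitions respect~\eqref{eq:cause}.

We check~\eqref{eq:charge} for a flaw $f$ at depth $j$. A set $I\not\ni f$ is entered under $f$ only from $I+f$, whose weight is $a$ times that of $I$. The remaining flow under $f$ comes from $\{f\}$ and $s_f$, and equals $a+b^j\le ab^{j+1}$. If $f$ is internal, this flow enters a state of weight $b^{j+1}$. If $f$ is a leaf, it is spread over $\mathcal R_f$, whose members contain $f$ and so receive no other flow under $f$. Joining the path from the root to $f$ with a connected set rooted at another child of the root shows that $\mathcal R_f$ has weight at least $a^{h+1}y_{h-1}\ge b^{h+1}$. In both cases~\eqref{eq:charge} holds with charge $a$.

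Finally, add a loop at every flaw, and make each action stay put with probability $p$ and otherwise proceed as above. Under $f$, a state $\tau\in f$ now receives inflow $p\mu(\tau)$, and any other state receives at most $(1-p)a\mu(\tau)=p\mu(\tau)$. If $1/p$ is an integer, all the data are rational and Lemma~\ref{lem:atomic} applies.\qed

\section{When Flaw Selection Is Hard: Proof of Theorem~\ref{thm:hard}}

\subsection{Preliminaries}

We use the following standard consequence of the PCP theorem~\cite{ALMSS} and the reductions of~\cite{PY}.

\begin{gapvc}
There is $\eta>0$ for which the following problem is NP-hard. Given a graph $H=(V,E)$ with $M$ edges and integers $\kappa,\kappa'\geq0$ with $\kappa+\eta M\le\kappa'\le M$, distinguish the case that $H$ has a vertex cover of size at most $\kappa$ from the case that every vertex cover has size at least $\kappa'$.
\end{gapvc}

Taking disjoint copies, we may assume that $\eta M\ge4$. Write the edges as $\{v_i^0,v_i^1\}$ for $1\le i\le M$. Fix an integer $k>\max\{8,46/\eta\}$, and let $R=(k-1)M+k\kappa'$ and $N=3kM$.

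In the instance below, the walk passes through the edges in turn. The order in which it clears two blocks of flaws selects an endpoint of the current edge. Random bits are written to a tape, and each newly selected vertex removes $k$ of them. The walk escapes only if it selects so few vertices that the tape overflows.

\subsection{The Instance}

\noindent{\bf Flaws.} A \emph{block} is a set of $k+1$ flaws of amenability $1$, one of which is its \emph{leader}. There are blocks $X_i^b$ for $1\le i\le M$ and $b\in\{0,1\}$, and a block $Y_v$ for each $v\in V$. There are also \emph{gates} $g_i^b$ of amenability $4^k$, and one flaw $r$ of amenability $2^R$. Put $X_i=X_i^0\cup X_i^1$ and $X_{M+1}=\emptyset$. The digraph $C$ is given by
\begin{align*}
\Gamma(r)&=X_1, & \Gamma(f)&=\{r,g_i^b\}\quad\text{for } f\in X_i^b,\\
\Gamma(g_i^b)&=X_i^{1-b}\cup X_{i+1}\cup Y_{v_i^b}, & \Gamma(f)&=\{r\}\quad\text{for } f\in Y_v \enspace .
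\end{align*}
Its out-degree is at most $d=4(k+1)$.\medskip

\noindent{\bf States.} A \emph{restart state} is a tape $w\in\{0,1\}^N$, and its only flaw is $r$. A \emph{working state} is a triple $(\ell,U,w)$ with flaw set $U$. Here $\ell\in\{0,1\}^j$, for some $0\le j\le M$, is a \emph{log}, which selects the vertices $S(\ell)=\{v_i^{\ell_i}:i\le j\}$. The tape $w$ is any binary string of length
\[
L(\ell)=N+R+kj-2k\min\{j+1,M\}-k|S(\ell)| \enspace ,
\]
which is nonnegative by the choice of $N$. Call a flaw \emph{passive} if it lies in $X_i^{1-\ell_i}$ for some $i\le j$, or in $Y_v$ for some $v\in S(\ell)$. The allowed sets $U$ are as follows.
\begin{itemize}
\item If $j<M$, then $U$ is any set of passive flaws together with an \emph{active part}, which is either a nonempty subset of $X_{j+1}$ or a single gate $g_{j+1}^b$.
\item If $j=M$, then $U$ is any set of passive flaws, except that $U=\emptyset$ is allowed only when $|S(\ell)|<\kappa'$.
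\end{itemize}
A flawless state thus exhibits a vertex cover of size less than $\kappa'$. If $H$ has no such cover, the instance is unsolvable.\medskip

\noindent{\bf Actions.} To \emph{load} an absent block is to delete the last $k$ bits of the tape, and make present the leader together with the subset of the other $k$ flaws that these bits indicate. Several blocks are always loaded in a fixed order.
\begin{enumerate}
\item To address $r$, remove it, append $R$ random bits to the tape, start an empty log, and load $X_1^0$ and $X_1^1$.
\item To address $g_i^b$, remove it, append $2k$ random bits to the tape, and append $b$ to the log. Then load $X_i^{1-b}$, both blocks of $X_{i+1}$ if $i<M$, and $Y_{v_i^b}$ if $v_i^b$ had not been selected before.
\item To address a flaw $f$ of a block, remove it, with two exceptions. If $f\in X_{j+1}^b$ is the only flaw of the active part, replace it by $g_{j+1}^b$. If $j=M$, $U=\{f\}$ and $|S(\ell)|\ge\kappa'$, move to the restart state whose tape is $\ell w$ padded with zeros.
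\end{enumerate}
These actions respect $C$ and produce tapes of the prescribed lengths. In the last case $\ell w$ fits, because for $j=M$ we have $M+L(\ell)=N+k(\kappa'-|S(\ell)|)\le N$.

To verify atomicity, suppose that we know the flaw addressed and the resulting state. In cases 1 and 2, the log tells us which blocks were loaded. These blocks were absent before, so their contents reveal the deleted bits, and we recover both the previous state and the random bits. In case 3, if the result is a restart state, its first $M$ bits give $\ell$, hence $L(\ell)$, hence $w$. If it is a working state, we put $f$ back, and we remove the gate if $f\in X_{j+1}$ and a gate is present. So the instance is atomic with the stated amenabilities. Circuits for it can be built in polynomial time.

\subsection{A Small Cover Gives a Small Growth Rate}

Suppose that $H$ has a vertex cover $S$ of size at most $\kappa$, and let $\alpha=1+1/(k+1)$. We show that no instance of type $(C,\alpha\gamma)$ is unsolvable. By Lemma~\ref{lem:dual}(a) this gives $\lambda(C,\gamma)<1/\alpha=1-\varepsilon$, where $\varepsilon=1/(k+2)$.

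Take any instance of type $(C,\alpha\gamma)$, and let $P(T)=\mu\{\sigma:U(\sigma)\subseteq T\}$. Suppose for a contradiction that $P(\emptyset)=0$. By~\eqref{eq:cause} and~\eqref{eq:charge}, for all $T$ and $f$,
\begin{equation}\label{eq:one}
P(T+f)\le P(T)+\alpha\gamma_fP(T\cup\Gamma(f)) \enspace .
\end{equation}
Put $x=2^{k+2}$ and $y=2\cdot4^{-k}$. Then $(1+\alpha)^{k+1}\le x$ and $\alpha4^{-k}\le y$. Also $x^2y=32$, and $xy\le1/64$ because $k\geq9$.

Let $D$ be a block, with common out-neighborhood $\Gamma(D)$. Adding the flaws of $D$ to $T\cup\Gamma(D)$ one at a time and using~\eqref{eq:one} gives
\begin{equation}\label{eq:block}
P(T\cup D)\le x\,P(T\cup\Gamma(D)) \enspace .
\end{equation}
In particular, if $r\in T$ then $P(T\cup Y_v)\le xP(T)$. Applying~\eqref{eq:block} to $X_i^b$ and then~\eqref{eq:one} to its gate, we also get, for $r\in T$,
\begin{equation}\label{eq:pass}
P(T\cup X_i^b)\le x\,P(T)+xy\,P\big(T\cup X_i^{1-b}\cup X_{i+1}\cup Y_{v_i^b}\big) \enspace .
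\end{equation}

\noindent{\bf One edge.} Let $T_0=\{r\}\cup\bigcup_{v\in S}Y_v$ and $Q_i=P(T_0\cup X_i)$. Fix $i\le M$. By symmetry, assume that $v_i^1\in S$. Let $u_b=P(T_0\cup X_{i+1}\cup X_i^b)$. We apply~\eqref{eq:pass} with $T=T_0\cup X_{i+1}$. The block $Y_{v_i^1}$ already lies in $T_0$, and removing $Y_{v_i^0}$ costs at most a factor $x$. Hence
\[
u_1\le xQ_{i+1}+u_0/64,\qquad\quad u_0\le xQ_{i+1}+32u_1 \enspace .
\]
These give $u_0\le66xQ_{i+1}$ and $u_1\le3xQ_{i+1}$. Next, apply~\eqref{eq:pass} first with $b=0$ and $T=T_0\cup X_i^1$, and then with $b=1$ and $T=T_0$:
\[
Q_i\le xP(T_0\cup X_i^1)+32u_1\le x^2P(T_0)+32(u_0+u_1)\le x^2P(T_0)+2^{k+14}Q_{i+1} \enspace .
\]

\noindent{\bf One round.} Since $Q_{M+1}=P(T_0)\le x^\kappa P(\{r\})$, iterating gives $Q_1\le2x^{\kappa+2}\,2^{(k+14)M}P(\{r\})$. On the other hand,~\eqref{eq:one} and $P(\emptyset)=0$ give $P(\{r\})\le2^{1-R}Q_1$. Hence $P(\{r\})\le2^{\Delta}P(\{r\})$, where
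\begin{align*}
\Delta&=2-R+(k+14)M+(k+2)(\kappa+2)\\
&=6+15M+2\kappa-k(\kappa'-\kappa-2)\ \le\ 23M-k\eta M/2\ <\ 0 \enspace .
\end{align*}
Therefore $P(\{r\})=0$.\medskip

\noindent{\bf All flaws.} Let $F_i$ consist of $r$, all the blocks $Y_v$, and all the blocks $X_j^b$ and gates $g_j^b$ with $j\ge i$. Then $P(F_{M+1})\le x^{|V|}P(\{r\})=0$. Suppose that $P(T)=0$ for $T=F_{i+1}$. By~\eqref{eq:pass}, $P(T\cup X_i^b)\le P(T\cup X_i^{1-b})/64$ for both values of $b$, so both quantities vanish. By~\eqref{eq:one}, $P(T+g_i^1)=0$. Now add $X_i^1$, $g_i^0$ and $X_i^0$, in this order. At each stage all out-neighbors of the added flaws are already in the set, so by~\eqref{eq:one} the measure stays zero. Thus $P(F_i)=0$. By induction $P(F)=P(F_1)=0$, which is absurd.

This proves the hardness claim. Finally, an algorithm that finds a flawless state whenever $\lambda\le1-\varepsilon$ can be run on our instance for its allotted time, and its output can be checked. This would solve Gap Vertex Cover with one-sided error.\qed

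\begin{remark}
The constant $\varepsilon$ in Theorem~\ref{thm:hard} is small. We do not know whether there is an absolute constant $c>0$ such that atomic instances with $\lambda(C,\gamma)\le c$ can be solved in polynomial time.
\end{remark}

\end{document}
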